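# A short proof of the Brownian watermelon limit for the planar Potts model at its discontinuous transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dober, Glazman and Ott proved that, at the transition point of the planar Potts and FK models with $q>4$, two ordered phases are separated by a disordered layer whose boundaries converge to two non-intersecting Brownian bridges. We deduce this from their earlier theorem on a single order–disorder interface, using positive association, duality and exponential decay in the free phase. The main step is an inequality which says that the attraction between the two interfaces does no more than let them overlap slightly. The bound on the width of each interface improves from $\ln^{111}n$ to $\ln^{20}n$.

## 1. Introduction

### Setting

Fix $q>4$ and $p=p_c(q)=\sqrt q/(1+\sqrt q)$. Distances are in the sup norm, and $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$. The positive constants $c,C$ do not depend on $n$, which is always large.

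Let $V\subset\mathbb Z^2$ be finite and let $W$ be a disjoint set of *wired* sites. The FK measure $\phi_V^W$ lives on the edges with one endpoint in $V$ and the other in $V\cup W$. It gives a configuration $\omega$ the weight $\sqrt q^{\,|\omega|}q^{k(\omega)}$, where $k(\omega)$ counts the clusters that do not meet $W$. The total weight is $Z^W(V)$. We omit $W$ when it is empty, which gives the free measure.

Edges inside $W$ are declared open and all remaining edges closed. Let $\mathcal C$ be the graph formed by the clusters that meet $W$. In set operations, a graph stands for its set of sites.

**One interface.** Put $\mu_V=\phi_V^{\{y\ge0\}\setminus V}$ and $\mu_n=\mu_{\Lambda_n}$. Under $\mu_n$, let $\mathcal D$ be the infinite dual cluster. The *interface* $\gamma$ is the bi-infinite simple curve of the loop representation that separates $\mathcal C$ from $\mathcal D$. Its vertices are the midpoints between a site of $\mathcal C$ and an adjacent face of $\mathcal D$. It crosses no open or dual-open edge, and each of $\mathcal C,\mathcal D$ determines it.

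The sites of $\mathcal C$ along $\gamma$ form an open walk. Its extreme heights in column $k$ are the *envelopes*
$$L(k)=\min\{y:(k,y)\in\mathcal C\},\qquad U(k)=\tfrac12+\max\{y:(k-\tfrac12,y)\in\mathcal D\text{ or }(k+\tfrac12,y)\in\mathcal D\}.$$
We use the following elementary facts.

- The intervals $[L(k),U(k)]$ of consecutive columns intersect.
- A site $(k,y)$ with $y\ge U(k)$ belongs to $\mathcal C$ or is enclosed by it.
- Both faces $(k\pm\frac12,L(k)-\frac12)$ belong to $\mathcal D$.
- For $|k|>n$, we have $L(k)=0\le U(k)\le\max U(\pm n)$.

**Two interfaces.** For disjoint sets $(V,W^1,W^2)$, let $P$ be $\phi_V^{W^1\cup W^2}$ conditioned on $W^1\not\leftrightarrow W^2$, with the edges between $W^1$ and $W^2$ declared closed. Let $\mathcal C^s$ be the cluster of $W^s$. We write $P_n$ for the case
$$V=\Lambda_n,\qquad W^1=\{y\ge0\}\setminus\Lambda_n,\qquad W^2=\{y<0\}\setminus\Lambda_n .$$
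The cluster $\mathcal C^1$ determines an interface with envelopes $L^1\le U^1$. The mirror-image construction applied to $\mathcal C^2$ gives $L^2\le U^2$. Up to shifts by $1$, these are the FK envelopes of [1, 2].

**Potts model.** For integer $q$, sample $P_n$, give $\mathcal C^s$ colour $s$, and colour the other clusters independently and uniformly. This is the critical Potts model with order–order boundary conditions. A *$*$-path* is a path that may take diagonal steps. As in [2], define the following heights in column $k$:

- $\Gamma^{1+}(k)-1$ is the highest site joined to $W^2$ by a path of colours $\ne1$;
- $\Gamma^{1-}(k)+1$ is the lowest site joined to $W^1$ by a $*$-path of colour $1$;
- $\Gamma^{2+}(k)-1$ is the highest site joined to $W^2$ by a path of colour $2$;
- $\Gamma^{2-}(k)+1$ is the lowest site joined to $W^1$ by a $*$-path of colours $\neq2$.

For a function $f$ on $\{-n,\dots,n\}$, interpolate linearly and set $\tilde f(t)=f(2tn-n)/\sqrt n$ for $t\in[0,1]$. The *Brownian watermelon*, two standard bridges conditioned not to meet, is $\mathrm{BW}=(b+e,\,b-e)/\sqrt2$. Here $b$ is a Brownian bridge and $e$ is an independent Brownian excursion.

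**Theorem.** *Let $q>4$, and let $c_q$ be the constant in (B) below.*

1. *Under $P_n$, $(\tilde L^1,\tilde U^2)$ converges in law to $c_q\mathrm{BW}$ in the uniform topology.*
2. *With $P_n$-probability tending to $1$, $\max_{k,s}(U^s(k)-L^s(k))\le C\ln^{16}n$.*
3. *For integer $q$, with probability tending to $1$, we have $|\Gamma^{1\pm}-L^1|\le C\ln^{20}n$ and $|\Gamma^{2\pm}-U^2|\le C\ln^{20}n$ on $[-n,n]$.*

*Hence, in both models and for every choice of envelopes, the rescaled pair converges to $c_q\mathrm{BW}$. The two envelopes of each interface differ by $O(\ln^{20}n)$ with probability tending to $1$.*

### Previous work and what is new

Early work on this wetting problem concerned surface tensions [3, 4, 5]. The theorem, with $\ln^{111}n$ as the bound on the width, is the main result of Dober, Glazman and Ott [2]. I know of no other proof.

Their proof couples the two interfaces, through the six-vertex model, to two clusters of a modified Ashkin–Teller random-cluster model. It applies the Ornstein–Zernike theory of [1] to these clusters and proves entropic repulsion, following [6, 7]. It then couples the clusters to non-intersecting random walks and uses an invariance principle for walks in a cone.

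What is new here is the proof. It stays within the FK and Potts models and needs none of those steps. Lemma 2 compares the two interfaces directly with two independent ones, and Sections 2 and 3 contain the whole proof of part 1. Sections 4 and 5 prove parts 2 and 3.

Both proofs depend on the earlier one-interface paper [1], which I do not reprove. The proof in [2] uses its internal machinery, whereas this one uses only the statement (B) below.

The idea of avoiding an analysis of pinning through monotonicity appears, in other forms, in [6, 8]. The case of Lemma 2 with trivial $H$ is a wetting inequality of the kind proved in [4]. Lemma 3 uses the Markov chain of van den Berg, Häggström and Kahn [9].

### Results used

**(A) Exponential decay** [10]. For every finite $V$, the $\phi_V$-probability that a given site is connected to distance $r$ is at most $Ce^{-cr}$. By monotonicity this holds for the free measure on every finite subgraph of $\mathbb Z^2$.

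**(B) One interface** [1, Theorems 1.1 and 1.3]. Under $\mu_n$, both $\tilde L$ and $\tilde U$ converge in law to $c_qb$, where $c_q>0$. With probability tending to $1$, $U-L\le C\ln^2n$ on $[-n,n]$. For integer $q$, give $\mathcal C$ colour $1$ and colour the other clusters uniformly. Then the rescaled lower envelope of the colour-$1$ $*$-cluster containing $\mathcal C$ also converges to $c_qb$.

**(C)** [11]. A Brownian bridge conditioned to stay above $-\varepsilon$ converges in law to $e$ as $\varepsilon\downarrow0$.

We also use textbook properties of FK measures [12]: the FKG inequality, the domain Markov property, comparison of boundary conditions, finite energy and self-duality. Three consequences recur.

- **(M)** The set of sites of $\mathcal C$ under $\phi_V^W$ increases stochastically when $W$ and $V\cup W$ increase.
- Given $\mathcal C=A$, the configuration on $V\setminus A$ has law $\phi_{V\setminus A}$.
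- The map $(x,y)\mapsto(x+\frac12,-y-\frac12)$ sends the dual of $\mu_n$ to $\mu_{V^*}$, where
$$V^*=([-n,n+1]\times[-n-1,-1])\cup([-n+1,n]\times[0,n-1]).$$

## 2. Three consequences of positive association

We say that an interface lies *below* a set $O$ if $y>U(k)$ for all $(k,y)\in O$. It lies *above* a set $S$ if $y<L(k)$ for all $(k,y)\in S$.

**Lemma 1 (freezing).**

*(a) If $A\cap B=\emptyset$, then $\phi^W_{V\setminus B}(\mathcal C=A)\ge\phi_V^W(\mathcal C=A)$.*

*(b) Let $O$ be a union of upward vertical rays. Wiring the sites of $O$ in $\mu_n$ does not decrease the probability of any given interface lying below $O$.*

*Proof.* Write $\phi=\phi_V^W$. Let $F$ be the event that certain edges, none with both endpoints in $A$, are closed. By the Markov property and FKG,
$$\phi(F\mid\mathcal C=A)=\phi(F\mid\text{all edges touching $A$ are closed})\ge\phi(F).$$
Hence $\phi(\mathcal C=A\mid F)\ge\phi(\mathcal C=A)$. Taking the edges that touch $B$ gives (a).

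Wiring $O$ amounts to conditioning the edges inside $O\cup W$ to be open. If the interface lies below $O$, no dual of a newly frozen edge touches $\mathcal D$. So (b) is the same inequality for the dual measure, summed over the values of $\mathcal D$ that give the interface. ∎

Now fix $(V,W^1,W^2)$. Let $\mu^s=\phi_V^{W^s}$ and $Q=\mu^1\otimes\mu^2$, and let $\mathrm{Dis}$ be the event $\mathcal C^1\cap\mathcal C^2=\emptyset$. For a value $B$ of $\mathcal C^2$, let $\hat B\supset B\cap V$ be the set of sites of $V$ that cannot be joined to $W^1$ by a lattice path through $V\setminus B$.

**Lemma 2 (main inequality).** *The law of $(\mathcal C^1,\mathcal C^2)$ under $P$ has density $R/Q[R]$ with respect to $Q$, for a function $R\ge\mathbf 1_{\mathrm{Dis}}$ with the following property. For every $B$ and every event $H$ that depends only on the edges inside $\hat B$,*
$$\mu^1\big[R(\mathcal C^1,B)\big]\le\frac{\mu^1(H)}{\phi_V(H)}.\tag{1}$$
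*The same holds with the indices $1$ and $2$ exchanged.*

*Proof.* Let $\|A\|$ count the edges of $A$ that touch $V$. Under $\mu^1$, a cluster $A$ has weight $\sqrt q^{\,\|A\|}Z(V\setminus A)$, and similarly under $\mu^2$. Under $P$, a disjoint pair has weight $\sqrt q^{\,\|A\|+\|B\|}Z(V\setminus(A\cup B))$. So we may take
$$R(A,B)=\mathbf 1_{A\cap B=\emptyset}\,\frac{Z(V)\,Z(V\setminus(A\cup B))}{Z(V\setminus A)\,Z(V\setminus B)}.$$
Let $F_A$ be the event that all edges touching $A\cap V$ are closed. Then $Z(V\setminus A)/Z(V)=q^{-|A\cap V|}\phi_V(F_A)$. For disjoint $A$ and $B$, FKG therefore gives
$$R(A,B)=\frac{\phi_V(F_A\cap F_B)}{\phi_V(F_A)\,\phi_V(F_B)}\ge1.$$

Summing over $A$ gives
$$\mu^1[R(\mathcal C^1,B)]=\frac{Z^{W^1}(V\setminus B)}{Z(V\setminus B)}\cdot\frac{Z(V)}{Z^{W^1}(V)}.$$
Components of $V\setminus B$ that are not adjacent to $W^1$ cancel in the first fraction, so we may replace $B$ by $\hat B$. The right side is then $\mu^1(F)/\phi_V(F)$, where $F=F_{\hat B}$.

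Let $G$ be the event that all edges from $V$ to $W^1$ are closed, so that $\phi_V=\mu^1(\cdot\mid G)$. The event $G$ is decreasing, and $F$ closes every edge on which $H$ depends. Hence $\mu^1(G\mid F)\ge\mu^1(G\mid H)$, and Bayes' rule gives
$$\frac{\mu^1(F)}{\phi_V(F)}=\frac{\mu^1(G)}{\mu^1(G\mid F)}\le\frac{\mu^1(G)}{\mu^1(G\mid H)}=\frac{\mu^1(H)}{\phi_V(H)}.\qquad∎$$

We use two choices of $H$. The sure event gives, for $s=1,2$,
$$P(\mathcal C^s\in\cdot)\le\mu^s(\mathcal C^s\in\cdot)\,/\,Q(\mathrm{Dis}).\tag{2}$$

Next, let $H$ be the event that no open path inside $\hat B$ has diameter at least $r$. By (A), $\phi_V(H)\ge1-C|V|e^{-cr}$. On $H$, every site of $\mathcal C^1$ is within distance $r$ of $W^1\cup(V\setminus\hat B)$. Call this last event $\mathrm{Near}_r$, with $B=\mathcal C^2$. Averaging (1) over $B$ gives, whenever the denominator is positive,
$$Q(\mathrm{Dis})\le Q[R]\le\frac{Q(\mathrm{Near}_r)}{1-C|V|e^{-cr}}.\tag{3}$$

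Call $(V_*,W_*^1,W_*^2)$ *higher* than $(V,W^1,W^2)$ if
$$W_*^1\subset W^1,\quad V_*\cup W_*^1\subset V\cup W^1,\quad W_*^2\supset W^2,\quad V_*\cup W_*^2\supset V\cup W^2.$$

**Lemma 3 (ordering).** *In this case the two measures can be coupled so that $\mathcal C_*^1\subset\mathcal C^1$ and $\mathcal C_*^2\supset\mathcal C^2$.*

*Proof.* Given $\mathcal C^2=B$, the cluster $\mathcal C^1$ is distributed as under $\phi_{V\setminus B}^{W^1}$, and symmetrically. In each system, start from the two wired sets and resample the two clusters alternately. By (M), every step can be coupled so as to preserve both inclusions. Each chain is finite and can return to its initial state in one sweep from any state. It therefore converges to its stationary law, which is the law of the two clusters. ∎

## 3. The scaling limit: proof of part 1

**Separated endpoints.** Fix $\varepsilon>0$ and put $h=\lceil\varepsilon\sqrt n\rceil$. Let $P_n^\varepsilon$ be the two-interface measure with
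$$V=[-n,n]\times[h-n,n],\qquad W^1=\{y\ge h\}\setminus V,\qquad W^2=\{y\le0\}\setminus V.$$
Here $\mu^1$ is $\mu_n$ translated up by $h$, with $\{y>n\}$ wired. By (B) and Lemma 1(b), this wiring changes the law of the interface by $o(1)$ in total variation. The same applies to $\mu^2$ after reflection. Thus, under $Q$,
$$(\tilde L^1,\tilde U^1,\tilde L^2,\tilde U^2)\Rightarrow(X^1,X^1,X^2,X^2),\qquad X^1=\varepsilon+c_qb_1,\quad X^2=c_qb_2,$$
where $b_1,b_2$ are independent bridges. Realise this convergence almost surely, and take $r=\lceil\ln^2n\rceil$.

If $L^1>U^2$ on $[-n,n]$, then $\mathrm{Dis}$ occurs, and hence so does $\mathrm{Near}_r$. Conversely, every site $(j,y)$ of $V\setminus\hat B$ has $y>L^2(j)$. So if $\mathrm{Near}_r$ occurs and $\max L^1<n-r$, then
$$L^1(k)\ge\min_{|j-k|\le r}L^2(j)-r\qquad\text{for all }|k|\le n-r.$$
The variable $\min(X^1-X^2)$ has no atom at $0$. The indicators of $\mathrm{Dis}$ and $\mathrm{Near}_r$ therefore both converge to the indicator of $\{X^1>X^2\text{ on }[0,1]\}$, an event of positive probability.

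By (3), the nonnegative function $R-\mathbf 1_{\mathrm{Dis}}$ has $Q$-mean tending to $0$. Hence, under $P_n^\varepsilon$, the pair $(\tilde L^1,\tilde U^2)$ converges in law to $(X^1,X^2)$ conditioned on $X^1>X^2$.

**Removing the separation.** The bridges $(b_1\pm b_2)/\sqrt2$ are independent, and the conditioning concerns only the difference. By (C), the conditioned pair converges to $c_q\mathrm{BW}$ as $\varepsilon\downarrow0$. If $\varepsilon_n\downarrow0$ slowly enough, $(\tilde L^1,\tilde U^2)$ therefore converges to $c_q\mathrm{BW}$ under $P_n^{\varepsilon_n}$. It has the same limit under the translate of this measure by $(0,-h)$.

The system of $P_n^{\varepsilon_n}$ is higher than that of $P_n$, which is higher than that of the translate. Lemma 3 couples the three rescaled pairs so that $Y_n^-\le Y_n\le Y_n^+$ coordinatewise, with $Y_n$ sampled from $P_n$. In any subsequential limit of $(Y_n^-,Y_n^+)$, the two components are ordered and have the same law, so they are equal. Thus $\|Y_n^+-Y_n^-\|_\infty\to0$ in probability, and $Y_n\Rightarrow c_q\mathrm{BW}$. ∎

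## 4. The width: proof of part 2

Put $\lambda=\lceil\ln^4n\rceil$. We show that (2) loses at most a factor $e^{C\ln^2n}$, while a wide interface has probability at most $e^{-c\lambda}$ under $\mu_n$. The second bound needs an argument because (B) gives no rate.

### Positioning an interface

Let $g$ be continuous on $[-4,4]$ and vanish at both ends. Call an interface of $\mu_{4n}$ *$g$-good* if, for all $|k|\le4n$, both $L(k)$ and $U(k)$ are within $\sqrt n/4$ of $\sqrt n\,g(k/n)$, and $U(k)-L(k)\le C\ln^2n$. By (B), this has probability bounded away from $0$.

Let $O$ be a union of upward rays and let $S$ be a set of sites. Suppose that every $g$-good interface can be placed below $O$ and above $S$ by a lattice translation of size at most $2n$. By the pigeonhole principle, one fixed translation works with probability at least $cn^{-2}$. Let $\nu$ be obtained from $\mu_{4n}$ by applying this translation and then wiring $O$. Lemma 1(b) gives
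$$\nu(\mathcal C\cap S=\emptyset)\ge cn^{-2}.\tag{4}$$

**Lemma 4.** *For the system of $P_n$, we have $Q(\mathrm{Dis})\ge e^{-C\ln^2n}$.*

*Proof.* The clusters are disjoint if both avoid $[-n,n]\times\{0\}$. Let $S=[-n,0]\times\{0\}$. By FKG, reflection symmetry and (M),
$$Q(\mathrm{Dis})\ge\mu_n(\mathcal C\cap S=\emptyset)^4.$$

Choose $g$ with $g(0)=0$, $g\ge0$ on $[0,\frac14]$, $g=1$ on $[\frac14,\frac32]$ and $g=-1$ on $[2,3]$. For a $g$-good interface, let $k$ minimise $L$ on $[0,3n/2]$. Then $k\le n/4$ and $U(k+2n+2)<L(k)$. Translate $(k,L(k))$ to $(-n-1,1)$. The interface now lies above $S$ and below
$$O=\{|x|=n+1,\ y\ge h\}\cup\{y>n\},\qquad h=\lceil C\ln^2n\rceil+2.$$
By (4) and (M), $\phi_{\Lambda_n}^O(\mathcal C\cap S=\emptyset)\ge cn^{-2}$. Finally, $\phi_{\Lambda_n}^O$ is $\mu_n$ conditioned on $2h$ edges being closed, an event of probability at least $(1-p)^{2h}$. ∎

### No jumps

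**Lemma 5.** *Fix $K>0$ and let $V$ be $\Lambda_n$ or $V^*$. Let $L(k)$ be the lowest height of $\mathcal C$ in column $k$. For large $n$ and all $k\le0$,*
$$\mu_V\big(L(k)\le K\sqrt n,\ L(k+1)\le L(k)-\lambda\big)\le e^{-c\lambda}.$$

*Proof.* The idea is that a jump and its mirror image together enclose a long dual path. Put $r=\lceil\ln n\rceil$ and
$$O=\{|x|\le r+1,\ y\ge0\}\cup\{|x|\ge n/2,\ y\ge-K\sqrt n\}\cup\{y\ge n/2\},$$
$$V_+=\big([r+1,3n]\times[-3n,3n]\big)\setminus O,\qquad\pi_t=\phi_{V_+}^O\big((r+1,-t)\in\mathcal C\big).$$

*Reduction to $\pi_t$.* The event in the lemma is empty for $k<-n-1$. Otherwise, fix $v\le K\sqrt n$ and $\lambda\le t\le3n$, and consider the event $\{L(k)=v,\ (k+1,v-t)\in\mathcal C\}$. If $k=-n-1$, only $v=0$ is possible.

By Lemma 1(a), deleting the sites of column $k$ below height $v$ can only increase the probability of this event. Now drop the condition $L(k)=v$ and wire the rest of column $k$. The probability increases again, and the two sides of the column become independent.

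Translate $(k,v)$ to $(r,0)$. The sites of $V$ to the right of the column then lie in $V_+\cup O$, and their wired neighbours lie in $O$. By (M), the probability is at most $\pi_t$. There are at most $Cn^2$ possible pairs $(v,t)$, so it suffices to prove $\pi_t\le e^{-c\lambda}$.

*Bounding $\pi_t$.* Take $g(x)=(K+1)\max(1-2|x|,0)$ and $S=[-r,r]\times(-\lambda,-\lambda/2]$. Over the columns $|x|\le r+1$, the heights of a $g$-good interface vary by at most $C\ln^3n$. Translate it vertically so that the maximum of $U$ over these columns is $-1$. It then lies below $O$ and above $S$. We obtain a measure $\nu$ that satisfies (4) and whose box contains $\Lambda_{3n}$.

Let $H$ be the event that $S$ has no open left–right crossing and that the row from $(-r-1,-t)$ to $(r+1,-t)$ is open. Given a cluster $\mathcal C$ that avoids $S$, the first condition has probability at least $1/2$, by (A). Opening the row costs at most a factor $c^{2r+2}$, by finite energy. So $\nu(H)\ge n^{-C}$.

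Let $E_+$ be the event that $(r+1,-t)$ is joined to $O$ using the edges of $\phi_{V_+}^O$, and let $E_-$ be its mirror image in $x=0$. The events $H,E_+,E_-$ depend on disjoint sets of edges. Given all edges outside its own set, each of $E_\pm$ has probability at least $\pi_t$, by comparison of boundary conditions. Hence
$$\nu(H\cap E_+\cap E_-)\ge n^{-C}\pi_t^2.$$

On this event, $S$ has a dual top–bottom crossing. The row, the two paths and $O$ surround it, so there is a finite dual cluster of diameter at least $\lambda/3$. Given $\mathcal D$, the remaining dual edges have a free law. By (A), such a cluster has probability at most $Cn^2e^{-c\lambda}$. Thus $\pi_t^2\le n^Ce^{-c\lambda}$. ∎

### No detours

**Lemma 6.** *With $\mu_n$-probability at least $1-e^{-c\lambda}$, every arc of $\gamma$ between two vertices stays within distance $2+\lambda\sqrt d$ of the smallest axis-parallel rectangle containing its endpoints. Here $d$ is the diameter of the arc.*

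*Proof.* *Step 1: a wired wall.* We claim that, for $V\subset[-m,m]\times[-m,-1]$,
$$\phi_V^{\{y\ge0\}}(\mathcal C\text{ reaches depth }\ell)\le2e^{-c\ell/\sqrt m}.\tag{5}$$
Let $s=\lceil C\sqrt m\rceil$. By (B), if $C$ is large then $\mu_m(-s<L\le U<s)\ge\frac12$ for all $m\geq 1$. Wire $\{y\ge s\}$ and translate down by $s$. Lemma 1(b) and (M) show that the probability in (5) is at most $\frac12$ for $\ell=2s$.

Given the edges down to depth $2sj$, the remaining edges are dominated by the measure in which everything down to that depth is wired. Each further descent by $2s$ therefore has conditional probability at most $\frac12$. This proves (5).

*Step 2: fingers.* Let $\mathbb H$ be a closed half-plane bounded by a horizontal or vertical lattice line. A *finger* is a finite open component of the configuration restricted to $\mathbb H$ that meets $\partial\mathbb H$. Its *depth* is its maximal distance from $\partial\mathbb H$. Dual fingers are defined in the same way.

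Fix $z\in\partial\mathbb H$ and $m\ge1$. Reveal the edges not contained in $\mathbb H$, and all components in $\mathbb H$ that are not contained in $z+\Lambda_m$. This reveals every wired site of $\mathbb H$, since each lies on an infinite wired ray parallel to $\partial\mathbb H$. The unexplored region has free boundary conditions except on $\partial\mathbb H$.

By (5), a finger through $z$ of diameter $m$ and depth at least $\lambda\sqrt m$ has probability at most $2e^{-c\lambda}$. The same holds for dual fingers, by self-duality. Take a union bound over the $Cn^3$ relevant choices of $\mathbb H,z,m$. With probability at least $1-e^{-c\lambda}$, every primal or dual finger has depth at most $\lambda\sqrt m$, where $m$ is its diameter.

*Step 3: a detour creates a finger.* Suppose a vertex $u$ of the arc lies at distance $t\ge2$ beyond the line through one side of the rectangle. The excursion of the arc through $u$, together with a segment of that line, bounds a Jordan domain of diameter at most $d$.

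The vertex $u$ lies between a site of $\mathcal C$ and a face of $\mathcal D$, and one of these two is inside the domain. Consider its component in the largest half-plane of its own lattice beyond the line. This component cannot leave the domain. It meets the boundary of the half-plane, because $\mathcal C$ and $\mathcal D$ are infinite. It is therefore a finger of diameter at most $d$ and depth at least $t-2$. Hence $t\le2+\lambda\sqrt d$. ∎

### Conclusion

We first show that, for fixed $K$ and large $n$,
$$\mu_n\big(\max|L|\le K\sqrt n,\ \max(U-L)>C\lambda^4\big)\le e^{-c\lambda},\tag{6}$$
where $C$ does not depend on $K$. By symmetry it suffices to consider the columns $k\le0$.

Let $L^*$ be the lower envelope of the dual configuration, viewed as a sample of $\mu_{V^*}$. Then $L^*(k)\le-L(k)$ and $U(k)=\max(-L^*(k),-L^*(k+1))$. Apply Lemma 5 to both $L$ and $L^*$. On $\{\max|L|\le K\sqrt n\}$, outside an event of probability $e^{-c\lambda}$, the conclusion of Lemma 6 holds and
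$$L(k+1)\ge L(k)-\lambda,\qquad U(k+1)\le U(k)+\lambda\qquad\text{for all }k<0.$$

Let $w=\max_{k\le0}(U(k)-L(k))$ be attained at $k$, and put $J=\lfloor w/(8\lambda)\rfloor$. For $0\le j\le2J$,
$$|U(k-j)-U(k)|\le w/4,\qquad|L(k-j)-L(k)|\le w/4.$$
In each case, one direction follows from the jump bounds. The other then follows from the maximality of $w$.

Take three vertices of $\gamma$ next to the sites
$$(k-2J,\,U(k-2J)),\qquad(k-J,\,L(k-J)),\qquad(k,\,U(k)).$$
We may assume $w\ge\lambda^4$. The three vertices are within distance $2w$ of each other. Each is at distance at least $J-1$ from the rectangle spanned by the other two.

One of them lies on the arc of $\gamma$ between the other two. By Lemma 6, the diameter $d$ of this arc satisfies $d\le2w+4+2\lambda\sqrt d$, so $d\le4w$. Lemma 6 then gives $J-1\le2+2\lambda\sqrt w$. Thus $w\le C\lambda^4$, which proves (6).

By (2), Lemma 4 and (6),
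$$P_n\big(\max(U^1-L^1)>C\lambda^4\big)\le P_n\big(\max|L^1|>K\sqrt n\big)+e^{C\ln^2n-c\lambda}.$$
Let $n\to\infty$ and then $K\to\infty$, using part 1.

The same argument applies to the second interface. Indeed, $\mu^2$ is the mirror image of $\mu_n$ conditioned on two edges being closed, and the envelopes agree up to $1$. This proves part 2. ∎

## 5. The Potts model: proof of part 3

Let $\psi_V$ be the free Potts measure on $V$, obtained by colouring the clusters of $\phi_V$ uniformly.

The set $\Sigma$ of sites of colour $1$ satisfies the FKG lattice condition [13]. To recall why, its weight is $(1+\sqrt q)^{\#\text{edges inside }\Sigma}\,Y(V\setminus\Sigma)$, where $Y$ is the $(q-1)$-state partition function. The ratio $Y(V\setminus\{x\})/Y(V)$ is proportional to the FK probability that $x$ is isolated, so it decreases in $V$. Hence $\log Y$ is supermodular. This has two consequences.

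- Adding boundary spins of colour $1$ increases $\Sigma$ stochastically.
- Conditioning a set $T$ to have colour $2$ decreases $\Sigma$ stochastically. Indeed, the probability of this event given $\Sigma$ is $\mathbf 1_{\Sigma\cap T=\emptyset}$ times the FK expectation of $(q-1)^{-\#\text{clusters meeting }T}$ on $V\setminus\Sigma$, with cluster weight $q-1$. This decreases in $\Sigma$.

Let $\mathcal A_r(z)$ be the event that a $*$-path of colour $1$ joins $z+\Lambda_r$ to the boundary of $z+\Lambda_{2r}$. Put $a(r)=\sup_{V\supset\Lambda_{4r}}\psi_V(\mathcal A_r(0))$.

**Lemma 7.** *There is $r_0$ such that $a(8^jr_0)\le e^{-2^j}$ for all $j\ge0$.*

*Proof.* We first show that $a(r)\to0$. Couple $\phi_V\ge\phi_{\Lambda_{4r}}$ by exploring the clusters that meet $V\setminus\Lambda_{4r}$, so that the two configurations agree off these clusters. By (A), the law of the spins in $\Lambda_{2r}$ depends on $V\supset\Lambda_{4r}$ only up to $o(1)$ in total variation.

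On $\mathcal A_r(0)$, one of four $4r\times r$ rectangles is crossed in the short direction by a $*$-path of colour $1$. By the coupling and by symmetry, it suffices to bound the probability of such a vertical crossing for a rectangle at the centre of $\Lambda_{6r}$, under $\psi_{\Lambda_{6r}}$.

Adding colour $1$ on the upper half of the boundary increases this probability. By (B), with probability tending to $1$, the open walk along the interface then crosses the rectangle lengthwise. A vertical crossing would meet this walk and bring the colour-$1$ $*$-cluster of $\mathcal C$ below height $-r/3$. By (B) again, this has probability $o(1)$.

The rest is a standard renormalisation. On $\mathcal A_{8r}(0)$, both $\mathcal A_r(z_1)$ and $\mathcal A_r(z_2)$ occur for some points $z_1\in\partial\Lambda_{8r}$ and $z_2\in\partial\Lambda_{16r}$ of $r\mathbb Z^2$. Reveal the FK clusters that meet $z_1+\Lambda_{2r}$, together with their colours. By (A), they avoid $z_2+\Lambda_{4r}$ except with probability $Ce^{-cr}$. The remaining spins have a free Potts law. Therefore
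$$a(8r)\le C\big(a(r)^2+e^{-cr}\big),$$
and we may assume $C\ge1$. For large $r_0$, induction gives $2Ca(8^jr_0)\le e^{-2^j}$. ∎

Choose $r=8^jr_0$ in $[\ln^4n,\,8\ln^4n)$, so that $n^2a(r)\to0$. Under $P_n$, given $\mathcal C^1=A$, the other spins have the law $\psi_{\Lambda_{2n}\setminus A}$ conditioned on $W^2\cap\Lambda_{2n}$ having colour $2$. So $\mathcal A_r(z)$ has conditional probability at most $a(r)$ whenever $z\in\Lambda_n$ is at distance more than $4r$ from $A$.

By a union bound, with probability tending to $1$, the colour-$1$ $*$-cluster of $W^1$ stays within distance $4r$ of $\mathcal C^1$. The same holds for colour $2$ and $\mathcal C^2$.

By part 2, with probability tending to $1$, the functions $L^1$ and $U^2$ change by at most $C\lambda^4$ between consecutive columns. On these events,
$$L^1-Cr\lambda^4\le\Gamma^{1-}\le\Gamma^{1+}\le U^1,\qquad L^2\le\Gamma^{2-}\le\Gamma^{2+}\le U^2+Cr\lambda^4.$$
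The middle inequalities hold because the outer boundary of a $*$-cluster is connected. The inequalities $\Gamma^{1+}\le U^1$ and $L^2\le\Gamma^{2-}$ hold because $\mathcal C^s$ has colour $s$, and a $*$-path cannot cross it without meeting it.

Since $r\lambda^4\le C\ln^{20}n$, part 3 follows. ∎

## References

1. M. Dober, A. Glazman, S. Ott, *Discontinuous transition in 2D Potts: I. Order-disorder interface convergence*, arXiv:2502.04129.
2. M. Dober, A. Glazman, S. Ott, *Discontinuous transition in 2D Potts: II. Wetting and Brownian watermelon*, arXiv:2604.21669.
3. J. Bricmont, J. L. Lebowitz, *Wetting in Potts and Blume–Capel models*, J. Stat. Phys. 46 (1987).
4. J. De Coninck, A. Messager, S. Miracle-Solé, J. Ruiz, *A study of perfect wetting for Potts and Blume–Capel models with correlation inequalities*, J. Stat. Phys. 52 (1988).
5. A. Messager, S. Miracle-Solé, J. Ruiz, S. Shlosman, *Interfaces in the Potts model II: Antonov's rule and rigidity of the order disorder interface*, Comm. Math. Phys. 140 (1991).
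6. D. Ioffe, S. Ott, Y. Velenik, V. Wachtel, *Invariance principle for a Potts interface along a wall*, arXiv:2001.04737.
7. L. D'Alimonte, *Entropic repulsion and scaling limit for a finite number of non-intersecting subcritical FK interfaces*, arXiv:2307.14767.
8. J. Chen, R. Gheissari, E. Lubetzky, *Logarithmic delocalization of low temperature 3D Ising and Potts interfaces above a hard floor*, arXiv:2409.06079.
9. J. van den Berg, O. Häggström, J. Kahn, *Some conditional correlation inequalities for percolation and related processes*, Random Structures Algorithms 29 (2006).
10. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, *Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$*, Ann. Sci. Éc. Norm. Supér. 54 (2021).
11. R. Durrett, D. Iglehart, D. Miller, *Weak convergence to Brownian meander and Brownian excursion*, Ann. Probab. 5 (1977).
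12. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
13. O. Häggström, *Positive correlations in the fuzzy Potts model*, Ann. Appl. Probab. 9 (1999).
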